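\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sharp asymptotics for controlled diffusion on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A toppling move shares mass at one site of $\Z^d$ evenly among the adjacent sites. Florescu, Peres, and R\'acz proved that, for fixed $p$, carrying a fraction $p$ of a point mass to distance $n$ takes $\Theta(n^{d+2})$ moves, and they asked what happens as $p\to0$. We show that the minimum number of moves is $(1+o(1))\,c_d(p)\,n^{d+2}$, uniformly over all $p$ with $\log(1/p)=o(n)$. The function $c_d$ is given by a variational formula. It is asymptotic to a multiple of $\log^{-(d+1)}(1/p)$ as $p\to0$, and to a multiple of $\log\frac1{1-p}$ as $p\to1$. For exponentially small $p$ the number of moves is asymptotically linear in $n$. On $\Z$ we compute $c_1$ in closed form; the optimal strategy changes from one-sided to symmetric at $p=e^{-\sqrt2}/3$. We also show that the greedy algorithm is within a constant factor of optimal exactly when $p$ stays away from $0$.
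\end{abstract}

\section{Introduction}\label{sec:intro}

Put one unit of sand at the origin of $\Z^d$. In a move we pick a site and spread its sand, or part of it, evenly over the $2d$ adjacent sites. How many moves does it take to bring a fraction $p$ of the sand to distance $n$? Paterson, Peres, Thorup, Winkler, and Zwick~\cite{overhang} met this question on $\Z$ in their work on overhanging stacks of blocks, and found the order $n^3$. Florescu, Peres, and R\'acz~\cite{fpr} proved that the order is $n^{d+2}$ in every dimension. In both results $p$ is fixed and a constant factor is left undetermined. Here we find the first-order asymptotics, for $p$ depending on $n$ in an arbitrary way.

As in~\cite{fpr}, the sand can be viewed as the law of a hidden particle. A move is then a \emph{command} of the form ``if you are at $v$, then with probability $\theta$ step to a uniformly chosen neighbor''. We are looking for the shortest list of commands that takes the particle to distance $n$ with probability at least $p$.

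\subsection{Setting and main result}\label{sec:setting}

\begin{definition}[Toppling moves]
Let $\mu$ be a mass distribution on $\Z^d$. A \emph{move} removes an amount $m\in(0,\mu(v)]$ from a site $v$ and gives $m/(2d)$ to each neighbor of $v$. For $A\subset\Z^d$ and $p\in(0,1)$, let $N_p(A)$ be the least number of moves that turn the unit mass $\delta_o$ at the origin into a distribution with mass at least $p$ outside $A$.
\end{definition}

Let $B_n=\{x\in\Z^d:\|x\|_1<n\}$. In the notation of~\cite{fpr}, $N_p(B_n)$ is $N_p(\Z^d,B_n,\delta_o)$. Let $\Diamond$ be the open unit $\ell^1$ ball of $\R^d$ and let $\cL=\frac1{2d}\sum_i\partial_i^2$. Define $\mathcal T_d=\int_\Diamond\tau_\Diamond$, where $\cL\tau_\Diamond=-1$ in $\Diamond$ and $\tau_\Diamond=0$ on $\partial\Diamond$.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a continuous nondecreasing function $c_d:(0,1)\to(0,\infty)$ such that
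\[
N_p(B_n)=(1+o(1))\,c_d(p)\,n^{d+2}\qquad\text{as}\quad \frac{n}{\log(2/p)}\to\infty,
\]
uniformly in $p\in(0,1)$. It is given by the variational formula~\eqref{eq:cOmega} with $\Omega=\Diamond$. Moreover, there is a constant $\kappa_d\in(0,\infty)$ such that
\[
c_d(p)\sim\frac{\kappa_d}{\log^{d+1}(1/p)}\quad\text{as }p\to0,
\qquad
c_d(p)\sim\frac{\mathcal T_d}{2}\log\frac1{1-p}\quad\text{as }p\to1 .
\]
\end{theorem}

On the line we solve the variational problem.

\begin{theorem}\label{thm:line}
Write $s=\log\frac1{3p}$. Then
\[
c_1(p)=
\begin{cases}
\dfrac{2}{3(1+s)^2}, & 0<p\le \frac13e^{-\sqrt2},\\[3mm]
\dfrac{4}{3(2+s)^2}, & \frac13e^{-\sqrt2}\le p\le\frac13,\\[3mm]
\dfrac13+\dfrac23\log\dfrac{2}{3(1-p)}, & \frac13\le p<1 .
\end{cases}
\]
\end{theorem}

For example, moving half of the mass to distance $n$ on $\Z$ takes $(0.525\ldots+o(1))\,n^3$ moves. The first expression comes from a strategy that delivers mass to only one of the points $\pm n$. The other two come from symmetric strategies. For $d\ge2$ we do not have closed forms for $c_d$ or $\kappa_d$.

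The lower bounds of~\cite{overhang,fpr} compare the second moment of the mass distribution with a quadratic energy, by means of the Cauchy--Schwarz inequality. We start from the same energy, but use it separately at each level of density. This leads to the divisible sandpile of Levine and Peres~\cite{lp}, with a cap on the amount that each site may emit. The resulting lower bound is matched by a strategy that topples even and odd sites in turn, as in red--black Gauss--Seidel iteration.

\subsection{Further results}\label{sec:further}

Theorem~\ref{thm:main} leaves out only exponentially small $p$, which is covered next.

\begin{proposition}\label{prop:exp}
There is a convex nonincreasing function $\beta_d:(0,\infty)\to[1,\infty)$ such that $N_p(B_n)\sim\beta_d(\lambda)\,n$ whenever $n\to\infty$ and $\frac1n\log\frac1p\to\lambda\in(0,\infty)$. If $p\le(2d)^{-n}$, then $N_p(B_n)=n$.
\end{proposition}

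\begin{corollary}\label{cor:order}
For all $n\ge n_0(d)$ and all $p\in(0,1)$, with implied constants depending only on $d$,
\[
N_p(B_n)=\Theta\bigg(n+n^{d+2}\,\frac{\log\frac2{1-p}}{\log^{d+1}\frac2p}\bigg).
\]
\end{corollary}

These results settle, for $\Z^d$, the problem on small mass asymptotics in~\cite[Section~8]{fpr}. The closest earlier result on small masses that we know of is in~\cite{overhang}. It concerns a wider class of moves on $\R$, acting on unit intervals, and says that $N$ moves cannot carry a fraction $1/N$ of the mass to distance $2N^{1/3}\log_2N$. The authors of~\cite{overhang} expected the order $N^{1/3}\log^{2/3}N$, in line with an example of H\aa stad. For toppling moves on $\Z$, our theorems show that the largest such distance is $(1+o(1))(3N/2)^{1/3}\log^{2/3}N$.

The \emph{greedy algorithm} of~\cite{fpr} always topples the whole mass of a heaviest site of $B_n$. Another problem in~\cite[Section~8]{fpr} asks when this is approximately optimal.

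\begin{theorem}\label{thm:greedy}
For all $n\ge n_0(d)$, all $p\in(0,1)$, and any way of breaking ties, the greedy algorithm takes $\Theta\big(n^{d+2}\log\frac2{1-p}\big)$ moves to bring mass $p$ outside $B_n$. The implied constants depend only on $d$.
\end{theorem}

By Corollary~\ref{cor:order}, it is therefore optimal up to a constant factor if and only if $p$ is bounded away from $0$.

\subsection{Notation and preliminaries}\label{sec:notation}

We write $|x|$ for the Euclidean norm of a point and $\|f\|$ for the $\ell^1$ or $L^1$ norm of a function. Positive constants $c,C$ depend only on $d$, and on the domain when one has been fixed. Let $\Delta f(x)=\frac1{2d}\sum_{y\sim x}f(y)-f(x)$. The \emph{maximum principle} says that a finitely supported $f$ with $\Delta f\ge0$ on $\{f>0\}$ satisfies $f\le0$.

The \emph{odometer} of a sequence of moves records the total mass toppled at each site. If we start from $\delta_o$ and the odometer is $u$, then the mass distribution is
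\[
\mu[u]:=\delta_o+\Delta u .
\]
So a sequence of moves is the same as a chain $u_0\le u_1\le\dots\le u_N$ in which consecutive functions differ at one site and every $\mu[u_i]$ is nonnegative. Note that
\begin{equation}\label{eq:touch}
u\le w\ \text{ and }\ u(x)=w(x)\quad\Longrightarrow\quad\mu[u](x)\le\mu[w](x).
\end{equation}

\begin{definition}[Dense functions]
Let $h\ge0$. A finitely supported $w:\Z^d\to[0,\infty)$ is \emph{$h$-dense} if $\mu[w]\ge h$ on $\{w>0\}$.
\end{definition}

For such $w$ we have $\mu[w]\ge0$ everywhere. By~\eqref{eq:touch}, the maximum of two $h$-dense functions is $h$-dense.

We use three simple facts about moves. First, in an optimal sequence for $N_p(A)$ all moves are at sites of $A$. Indeed, after deleting the other commands, the particle ends outside $A$ whenever it would ever have left $A$. Second, if $N$ moves take $\mu$ to $\mu'$, then at most $N$ moves take any distribution $\ge\theta\mu$ to one that is $\ge\theta\mu'$. Third, one step of simple or lazy random walk, stopped on leaving $A$, can be simulated with at most $|A|$ moves~\cite[Section~4]{fpr}.

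By a \emph{domain} we mean a bounded convex open set $\Omega\subset\R^d$ containing $0$. For real $n>0$ let $\Omega_n=n\Omega\cap\Z^d$. For finite $A$, let $\tau_A(x)$ be the expected exit time of simple random walk from $A$, started at $x$. Thus $\Delta\tau_A=-1$ on $A$ and $\tau_A=0$ off $A$. We need the following standard estimates; see~\cite{ll}.

\begin{enumerate}[(R1)]
\item We have $\tau_{\Omega_n}\le Cn^2$, $\tau_{B_n}\le n^2$, and $\|\tau_{B_n}\|\sim\mathcal T_dn^{d+2}$. For fixed $\eps>0$ and large $n$, the walk leaves $\Omega_n$ within $\eps n^2$ steps with probability at least $\eta(\eps)>0$, from every starting point.
\item For fixed $\eps>0$ and large $n$, the $t$-step transition probabilities of lazy random walk killed outside $\Omega_n$ are at least $c(\eps)n^{-d}$ between any two sites of $\Omega_{(1-\eps)n}$, for $n^2\le t\le2n^2$.
\item The potential kernel $a$ satisfies $\Delta a=\delta_o$. There are constants $b_n$ such that $n^{d-2}a(\lfloor ny\rfloor)-b_n$ converges to the fundamental solution $\Gamma(y)$ of $\cL$, in $L^1_{\rm loc}(\R^d)$ and locally uniformly away from $0$. (This follows from the asymptotics of $a$ quoted in~\cite[Section~2.2]{fpr}.)
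\end{enumerate}

We also use the result of~\cite{overhang,fpr} that $N_p(B_n)=\Theta(n^{d+2})$ for fixed $p$. Finally, we need the following consequence of~\cite[Theorem~1.3]{lp}, which is elementary for $d=1$.

\begin{theorem}[Levine and Peres]\label{thm:lp}
For $0<h\le1$ there is an $h$-dense function $\phi_h$ with $\mu[\phi_h]\le h$ everywhere, such that $\phi_h$ and $\mu[\phi_h]$ are supported in $\{|x|\le Ch^{-1/d}\}$.
\end{theorem}

Here $\phi_h$ is the odometer of the divisible sandpile in which each site holds mass $h$. By the maximum principle, every $h$-dense function is at most $\phi_h$.

\section{Upper and lower bounds from the capped sandpile}\label{sec:discrete}

In this section we estimate the number of moves needed to produce a given odometer. Both bounds say that toppling a unit of mass at density $h$ costs $1/(2h)$ moves.

\subsection{An upper bound by alternating sweeps}

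\begin{lemma}\label{lem:sweep}
Let $0=w_0\le w_1\le\dots\le w_K$ be supported in a finite set $A$, and let $w_k$ be $h_k$-dense, where $h_k>0$. Then $\mu[w_K]$ can be reached from $\delta_o$ in at most
\[
\sum_{k=1}^K\frac{\|w_k-w_{k-1}\|}{2h_k}+2K|A|
\]
moves.
\end{lemma}

\begin{proof}
Write $u=w_{k-1}$, $w=w_k$, $h=h_k$. We show how to pass from $u$ to $w$. Choose an integer $J$ with $Jh\ge\max(w-u)$, and run rounds $j=J,J-1,\dots,0$. In round $j$, raise the odometer to $\max\{u(x),w(x)-jh\}$ at each site $x$ whose coordinate sum has the parity of $j$. If $x$ is actually raised, then $w(x)>0$ and the new value at $x$ is $w(x)-jh$. At this time each neighbor $y$ of $x$ has odometer at least $w(y)-(j+1)h$. So the mass left at $x$ is at least $\mu[w](x)-h\ge0$, and the move is allowed.

After round $0$ the odometer equals $w$ at even sites. Now raise it to $w$ at odd sites, which leaves mass $\mu[w](x)\ge0$ at each odd $x$. In total, a site $x\in A$ is toppled at most $(w(x)-u(x))/(2h)+2$ times.
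\end{proof}

\subsection{A lower bound by the energy}

Let $U$ be $0$-dense. For $h\ge0$ and finitely supported $w$, define
\[
E_h(w)=w(o)-h\sum_xw(x)+\tfrac12\langle w,\Delta w\rangle .
\]
This function is strictly concave, and its partial derivative in $w(x)$ is $\mu[w](x)-h$. Let $w_h$ be its maximizer subject to $0\le w\le U$. Then
\begin{equation}\label{eq:kkt}
\mu[w_h]\ge h\ \text{ on }\{w_h>0\},\qquad \mu[w_h]\le h\ \text{ on }\{w_h<U\}.
\end{equation}
By the maximum principle, $w_h$ is the largest $h$-dense function below $U$. In particular $w_0=U$, and $w_h$ is nonincreasing in $h$. We call $w_h$ the \emph{sandpile capped by $U$}, and set
\[
Z_U(h)=\|U-w_h\| .
\]

\begin{lemma}\label{lem:energy}
Let $U$ be the odometer of $N$ moves at sites of a finite set $A$, starting from $\delta_o$. Then for all $0<h_-<h_+$,
\[
\frac12\int_{h_-}^{h_+}\frac{Z_U(h)}{h^2}\,dh\le N+\frac{|A|}2\Big(1+\log\frac{h_+}{h_-}\Big).
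\]
\end{lemma}

\begin{proof}
Let $\Phi(h)=E_h(w_h)-E_h(U)\ge0$. This is the maximum over $0\le w\le U$ of the affine functions $h\mapsto E_0(w)-E_0(U)+h\|U-w\|$. Hence $\Phi$ is convex and $\Phi'=Z_U$ almost everywhere.

Let $0=u_0\le\dots\le u_N=U$ be the odometers, with $u_i=u_{i-1}+m_i\delta_{v_i}$. Fix $h$. The functions $\tilde u_i=\max\{u_i,w_h\}$ are $0$-dense and go from $w_h$ to $U$. They satisfy $\tilde u_i=\tilde u_{i-1}+m_i'\delta_{v_i}$ with $0\le m_i'\le m_i$. Therefore
\[
E_h(\tilde u_{i-1})-E_h(\tilde u_i)=-m_i'\big(\mu[\tilde u_i](v_i)-h\big)-\tfrac12(m_i')^2\le m_i'\big(h-\tfrac12m_i'\big).
\]
At each site at most one move has $0<m_i'<m_i$, and for such a move the right side is at most $h^2/2$. Summing over $i$ gives
\[
\Phi(h)\le\Psi(h)+\tfrac12|A|h^2,\qquad\text{where}\quad\Psi(h)=\sum_{i=1}^Nm_i\big(h-\tfrac12m_i\big)_+ .
\]
For every $m>0$ we have $\int_0^\infty m(h-m/2)_+h^{-3}\,dh=1$, so $\int_0^\infty\Psi(h)h^{-3}\,dh=N$. Since $\Psi$ is nondecreasing, $\Psi(h_+)/(2h_+^2)\le\int_{h_+}^\infty\Psi(h)h^{-3}\,dh$. Integration by parts now yields
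\[
\frac12\int_{h_-}^{h_+}\frac{\Phi'(h)}{h^2}\,dh\le\frac{\Phi(h_+)}{2h_+^2}+\int_{h_-}^{h_+}\frac{\Phi(h)}{h^3}\,dh\le N+\frac{|A|}4+\frac{|A|}2\log\frac{h_+}{h_-}.\qedhere
\]
\end{proof}

\section{The scaling limit for fixed $p$}\label{sec:limit}

We now pass to the continuum, where the two bounds of Section~\ref{sec:discrete} agree. Scaling limits of the divisible sandpile without a cap were obtained from obstacle problems in~\cite{lp2}.

\subsection{The variational problem}

A compactly supported $w\in L^1(\R^d)$ with $w\ge0$ is called \emph{$h$-dense} if the distribution
\[
\nu[w]:=\delta_0+\cL w
\]
is a measure with $\nu[w]\ge h\mathbf 1_{\{w>0\}}\,dx$. It is then a probability measure. For $0$-dense $U$, define
\[
Z_U(h)=\inf\{\|U-w\|:w\le U,\ w\text{ is $h$-dense}\},\qquad J(U)=\frac12\int_0^\infty\frac{Z_U(h)}{h^2}\,dh .
\]
The function $Z_U$ is nondecreasing, and $J$ is invariant under orthogonal maps. Call $U$ \emph{admissible} for a domain $\Omega$ if it is $0$-dense and vanishes outside $\Omega$. Set
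\begin{equation}\label{eq:cOmega}
c_\Omega(p)=\inf\big\{J(U):U\text{ admissible for }\Omega,\ \nu[U](\partial\Omega)\ge p\big\}.
\end{equation}

\begin{theorem}\label{thm:limit}
For every domain $\Omega$, the function $c_\Omega$ is positive, finite, continuous and nondecreasing on $(0,1)$. As $n\to\infty$, we have $n^{-(d+2)}N_p(\Omega_n)\to c_\Omega(p)$ locally uniformly in $p$.
\end{theorem}

\subsection{Approximating dense functions}

We rescale a function $u$ and a mass distribution $\mu$ on $\Z^d$ by
\[
u^{(n)}(y)=n^{d-2}u(\lfloor ny\rfloor),\qquad\mu^{(n)}=\sum_x\mu(x)\delta_{x/n}.
\]
Thus $\|u\|=n^2\|u^{(n)}\|$.

\begin{lemma}\label{lem:approx}
Let $Q$ be an open cube centered at $0$, and let $h\ge0$.
\begin{enumerate}[(i)]
\item Let $w_n$ be $hn^{-d}$-dense and supported in $Q_n$. Then there is an $h$-dense $w$ such that, along a subsequence, $w_n^{(n)}\to w$ in $L^1$ and $\mu[w_n]^{(n)}\to\nu[w]$ weakly.
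\item Let $w$ be $h$-dense with support in $Q$. Then there are $hn^{-d}$-dense functions $w_n$, supported in $Q_n$, with $w_n^{(n)}\to w$ in $L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma_n$ are probability measures on $\Z^d$ such that the $\sigma_n^{(n)}$ have uniformly bounded supports and converge weakly to $\nu$. Put $W_n=a*(\sigma_n-\delta_o)$, so that $\delta_o+\Delta W_n=\sigma_n$. Since $\sigma_n-\delta_o$ has total mass zero, $W_n^{(n)}=(a^{(n)}-b_n)*(\sigma_n^{(n)}-\delta_0)$. Using (R3), and approximating $\Gamma$ in $L^1_{\rm loc}$ by continuous functions, we get
\begin{equation}\label{eq:pot}
W_n^{(n)}\to\Gamma*(\nu-\delta_0)\quad\text{in }L^1_{\rm loc}.
\end{equation}
The convergence is uniform on compact sets that stay at positive distance from $0$ and from the supports of the $\sigma_n^{(n)}$.

(i) Take $\sigma_n=\mu[w_n]$, for which $W_n=w_n$. Pass to a subsequence along which $\sigma_n^{(n)}$ converges weakly, and along which~\eqref{eq:pot} also holds almost everywhere. The limit $w$ has $\nu[w]=\nu$, and $\mathbf 1_{\{w>0\}}\le\liminf\mathbf 1_{\{w_n^{(n)}>0\}}$ almost everywhere. Fatou's lemma shows that $w$ is $h$-dense.

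(ii) Let $\sigma_n(x)$ be the $\nu[w]$-measure of the cell $x/n+[0,1/n)^d$. The limit in~\eqref{eq:pot} is then $w$. Fix $\eps>0$ and let
\[
e_n(x)=\big(hn^{-d}-\sigma_n(x)\big)_+\mathbf 1\{x\in Q_n,\ W_n(x)>\eps n^{2-d}\}.
\]
As $w$ is $h$-dense, $e_n(x)$ is at most $h$ times the volume of the part of the cell of $x$ on which $w=0$ and $W_n^{(n)}>\eps$. So $\|e_n\|\to0$ by~\eqref{eq:pot}. Let $\psi_n\ge0$ vanish outside $Q_n$ and solve $\Delta\psi_n=-e_n$ in $Q_n$. Then $\|\psi_n\|=\langle e_n,\tau_{Q_n}\rangle=o(n^2)$. Define
\[
f_n=W_n-\eps n^{2-d}-\psi_n,\qquad w_n=(f_n)_+\mathbf 1_{Q_n}.
\]
For large $n$, the uniform convergence gives $f_n\le0$ at the sites adjacent to $Q_n$ from outside. So if $w_n(x)>0$, then $w_n\ge f_n$ at all neighbors of $x$, and $\mu[w_n](x)\ge\sigma_n(x)+e_n(x)\ge hn^{-d}$. Thus $w_n$ is $hn^{-d}$-dense, and $w_n^{(n)}\to(w-\eps)_+$ in $L^1$. To finish, let $\eps\to0$ slowly with $n$.
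\end{proof}

\begin{proposition}\label{prop:realize}
Let $U$ be $0$-dense on $\R^d$ with $J(U)<\infty$. Then at most $(J(U)+o(1))n^{d+2}$ moves take $\delta_o$ to a distribution $\mu_n$ such that $\mu_n^{(n)}\to\nu[U]$ weakly.
\end{proposition}

\begin{proof}
Fix an open cube $Q$ centered at $0$ that contains the support of $U$, and fix $\eps>0$. Let $h_k=(1+\eps)^{1-k}h_1$, where $h_1\ge\|U\|/\eps$. Since $Z_U(h)\le2hJ(U)$, there is $K$ with $Z_U(h_K)\le\eps$. For $k\le K$, choose an $h_k$-dense $w_k\le U$ with $\|U-w_k\|\le Z_U(h_k)+\eps\min\{1,h_K\}$.

Approximate each $w_k$ by Lemma~\ref{lem:approx}(ii), and take running maxima in $k$. This gives a chain to which Lemma~\ref{lem:sweep} applies, with levels $h_kn^{-d}$. After rescaling, its members converge in $L^1$ to $\bar w_k=\max_{j\le k}w_j$. Put $\bar w_0=0$. The bound on the number of moves, divided by $n^{d+2}$, converges to
\[
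\sum_{k=1}^K\frac{\|\bar w_k-\bar w_{k-1}\|}{2h_k}
=\frac{\|\bar w_K\|}{2h_1}+\sum_{k=1}^{K-1}\Big(\frac1{2h_{k+1}}-\frac1{2h_k}\Big)\|\bar w_K-\bar w_k\|
\le\eps+(1+\eps)J(U).
\]
In the last step we used $\|\bar w_K-\bar w_k\|\le\|U-w_k\|$, the monotonicity of $Z_U$, and the identity $\frac1{h_{k+1}}-\frac1{h_k}=(1+\eps)\int_{h_k}^{(1+\eps)h_k}h^{-2}\,dh$.

Also $\|U-\bar w_K\|\le2\eps$. If $\eps\to0$ slowly with $n$, then the rescaled odometers converge to $U$ in $L^1$. The mass distributions then converge by Lemma~\ref{lem:approx}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

\begin{proof}
We begin with the upper bound. By (R1), simulating $\eps n^2$ steps of random walk expels a fraction $\eta=\eta(\eps)$ of the mass remaining in $\Omega_n$. So for large $n$ and all $p$,
\begin{equation}\label{eq:boost}
N_{p+\eta(1-p)}(\Omega_n)\le N_p(\Omega_n)+C\eps n^{d+2}.
\end{equation}
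Let $U$ be admissible, with $\nu[U](\partial\Omega)\ge p$ and $J(U)<\infty$. Apply Proposition~\ref{prop:realize} at scale $(1+\eps)n$. The complement of $(1+\eps)^{-1}\overline\Omega$ is open and contains $\partial\Omega$, so mass at least $p-o(1)$ ends outside $\Omega_n$. Together with~\eqref{eq:boost}, this gives $\limsup n^{-(d+2)}N_p(\Omega_n)\le(1+\eps)^{d+2}J(U)+C\eps$. Hence the upper limit is at most $c_\Omega(p)$.

For the lower bound, let $U_n$ be the odometer of an optimal sequence; it is supported in $\Omega_n$. Work along a subsequence that attains the lower limit. By Lemma~\ref{lem:approx}(i), we may assume that $U_n^{(n)}$ converges to an admissible $U$ and that $\mu[U_n]^{(n)}\to\nu[U]$. The measure $\nu[U]$ is supported in $\overline\Omega$ and gives mass at least $p$ to the closed set $\R^d\setminus\Omega$. So $\nu[U](\partial\Omega)\ge p$.

Fix $h>0$. Applying Lemma~\ref{lem:approx}(i) to the sandpiles capped by $U_n$ at level $hn^{-d}$ shows that
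\[
Z_U(h)\le\liminf n^{-2}Z_{U_n}(hn^{-d}).
\]
By Fatou's lemma and Lemma~\ref{lem:energy}, for any $0<h_-<h_+$,
\[
\frac12\int_{h_-}^{h_+}\frac{Z_U(h)}{h^2}\,dh\le\liminf\frac{N_p(\Omega_n)+O(n^d)}{n^{d+2}}.
\]
Thus $c_\Omega(p)\le J(U)\le\liminf n^{-(d+2)}N_p(\Omega_n)$.

Since $\Omega$ lies between two multiples of $\Diamond$, the limit is positive and finite by~\cite{overhang,fpr}. It is nondecreasing in $p$, and continuous by~\eqref{eq:boost}. Monotone functions with a continuous pointwise limit converge locally uniformly.
\end{proof}

\section{Small and large mass}\label{sec:range}

Here we let $p$ tend to $0$ or $1$ together with $n\to\infty$, and complete the proof of Theorem~\ref{thm:main}.

\subsection{Small mass}

When $p$ is small, the mass should travel to a nearest point of the boundary in about $\log(1/p)$ short stages, each of which loses a constant factor. Let $\B$ be the open Euclidean unit ball. By Theorem~\ref{thm:limit}, $c_{R\B}=R^{d+2}c_\B$. We measure the price of a stage of length $R$ by
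\[
F(R)=\inf_{0<p<1}\big\{R^{d+2}c_\B(p)+\log(1/p)\big\}.
\]
Since $c_\B$ is positive and nondecreasing, $F(R)\to\infty$ as $R\to\infty$. Let $\chi=(d+1)^{d+1}/(d+2)^{d+2}$, so that
\begin{equation}\label{eq:amgm}
\max\{\alpha b^{d+1}:\alpha,b\ge0,\ \alpha+b=z\}=\chi z^{d+2}.
\end{equation}

\begin{proposition}\label{prop:small}
The limit $\gamma=\lim_{R\to\infty}F(R)/R$ exists in $(0,\infty)$. Let $\kappa_d=\chi(\gamma/\sqrt d)^{d+2}$ and $L=\log(1/p)$. If $L\to\infty$ and $n/L\to\infty$, then $N_p(B_n)\sim\kappa_dn^{d+2}/L^{d+1}$.
\end{proposition}

\begin{proof}
Write $N=N_p(B_n)$, $r=n/\sqrt d$, and $X=NL^{d+1}/r^{d+2}$. We show that for every fixed large $R$, with $F=F(R)$,
\begin{equation}\label{eq:sandwich}
\chi\Big(\frac{F-1-\log(F+2)}R\Big)^{d+2}\le\liminf X\le\limsup X\le\chi\Big(\frac{F+C\log R}R\Big)^{d+2}.
\end{equation}
The left side is positive and the right side is finite. Letting $R\to\infty$ then proves all the claims.

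\emph{Upper bound.} Choose $p_0$ and a function $U$, admissible for $R\B$, with $\nu[U](\partial(R\B))\ge p_0$ and $J(U)+\log(1/p_0)\le F+1$. Let $\mathbf e=(1,\dots,1)/\sqrt d$. The sphere $\partial(R\B)$ is covered by $CR^{d-1}$ open balls of radius $1/2$ centered on it. After an orthogonal map, we may assume that $\nu[U]$ gives mass at least $cR^{1-d}p_0$ to the one centered at $R\mathbf e$.

Let $\ell$ be large and $D=\{x\in\Z^d:|x|<\ell\}$. Choose $y\in\Z^d$ with $y=R\ell\mathbf e+O(1)$ and $y\cdot\mathbf e\ge R\ell$. By Proposition~\ref{prop:realize}, at most $(J(U)+1)\ell^{d+2}$ moves take $\delta_o$ to a distribution with mass at least $cR^{1-d}p_0$ on $D+y$. Let $u_0,u_1,\dots$ be their odometers.

To repeat these moves, we adapt them to a spread-out initial mass, as in the smoothing argument of~\cite{fpr}. Take $\phi=\phi_h$ from Theorem~\ref{thm:lp} with $h=C\ell^{-d}$, so that $\phi$ and $\mu[\phi]$ are supported in $D$. The chain $\max\{u_i,\phi\}$ describes a sequence of moves that starts from $\mu[\phi]$, is no longer than the original one, and leaves the same mass on $D+y$.

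Now suppose that $D$ carries mass $m$. By (R2), we can use $C\ell^{d+2}$ moves of lazy random walk to put mass at least $cm\ell^{-d}$ on every site of $D$. The result dominates $cm\,\mu[\phi]$. So a block of at most $\alpha\ell^{d+2}$ moves turns mass $m$ on $D$ into mass at least $e^{-b}m$ on $D+y$, where
\[
\alpha=J(U)+C,\qquad b=\log(1/p_0)+(d-1)\log R+C .
\]
Use $k=\lfloor L/b\rfloor$ translated blocks in succession, with $\ell=r/(Rk-1)$, which tends to infinity. They put mass at least $p$ on $D+ky$. On this set $\|x\|_1\ge\sqrt d\,x\cdot\mathbf e\ge n$. Therefore $N\le k\alpha\ell^{d+2}$, and $\limsup X\le\alpha b^{d+1}/R^{d+2}$. The upper bound in~\eqref{eq:sandwich} follows from~\eqref{eq:amgm}.

\emph{Lower bound.} Given a finite list of commands, let $\sigma$ be the number of commands after which the particle is first at Euclidean distance at least $R\ell$ from its starting point. Set $\sigma=\infty$ if this never happens. Taking suprema over all lists, define
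\[
\pi_j(\ell)=\sup\p(\sigma\le j\ell^{d+2}),\qquad\mathcal Q(\ell)=\sup\E\big[\exp(-\sigma/\ell^{d+2})\big].
\]
If $\pi_j(\ell)>p'>0$ for arbitrarily large $\ell$, then $R^{d+2}c_\B(p')\le j$ by Theorem~\ref{thm:limit}, and so $F\le j+\log(1/p')$. Hence $\limsup_{\ell\to\infty}\pi_j(\ell)\le e^{j-F}$, and
\[
\limsup_{\ell\to\infty}\mathcal Q(\ell)\le\sum_{j\ge1}e^{1-j}\min\{1,e^{j-F}\}<(F+2)e^{1-F}=:e^{-F_-}.
\]

Take an optimal list for $N_p(B_n)$. Cut the path of the particle into stages, each ending when the particle is first at distance at least $R\ell$ from where the stage began. A stage has displacement less than $R\ell+1$, and all sites outside $B_n$ have $|x|\ge r$. So a particle that leaves $B_n$ completes at least $k=\lfloor r/(R\ell+1)\rfloor$ stages. Given the path up to the end of a stage, the remaining commands form a fixed list. The Markov property therefore gives, for large $\ell$,
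\[
p\exp(-N/\ell^{d+2})\le\mathcal Q(\ell)^k\le e^{-kF_-},\qquad\text{that is,}\qquad N\ge\ell^{d+2}(kF_--L).
\]
With $\ell=\lambda r/L$ for fixed $\lambda>0$, this gives $\liminf X\ge\lambda^{d+1}(F_-/R-\lambda)$. Optimizing over $\lambda$ by~\eqref{eq:amgm} completes the proof of~\eqref{eq:sandwich}.
\end{proof}

\subsection{Mass close to one}

\begin{proposition}\label{prop:large}
If $n\to\infty$ and $q=1-p\to0$, then $N_p(B_n)\sim\frac12\mathcal T_d\,n^{d+2}\log(1/q)$.
\end{proposition}

\begin{proof}
Write $\tau=\tau_{B_n}$. Let $g$ be the Green's function of $B_n$ with pole at $o$, so that $\mu[g]=0$ on $B_n$ and $\|g\|=\tau(o)$. Let $g_h$ be the sandpile capped by $g$. By~\eqref{eq:touch} and~\eqref{eq:kkt}, $\mu[g_h]\le h$ on $B_n$. The maximum principle then gives
\begin{equation}\label{eq:gh}
0\le g_{h'}-g_h\le(h-h')\tau\qquad\text{for }0\le h'<h .
\end{equation}

Fix $\eps>0$. Let $h_k=(1+\eps)^{1-k}n^{-d}$, and let $K$ be minimal with $h_K|B_n|\le q$. Then $\mu[g_{h_K}]$ has mass at least $p$ outside $B_n$. By Lemma~\ref{lem:sweep} and~\eqref{eq:gh},
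\[
N_p(B_n)\le\tfrac12n^{d+2}+K\big(\tfrac\eps2\|\tau\|+2|B_n|\big).
\]
Since $K\sim\log(1/q)/\log(1+\eps)$ and $\eps$ is arbitrary, the upper bound follows from (R1).

Conversely, let $U$ be the odometer of an optimal sequence. By the maximum principle $U\le g$, so the sandpile capped by $U$ lies below $g_h$. Every $u\ge0$ supported in $B_n$ satisfies $\|u\|=\tau(o)-\langle\mu[u],\tau\rangle$. Hence
\[
Z_U(h)\ge\|U\|-\|g_h\|\ge\langle\mu[g_h],\tau\rangle-qn^2 .
\]
By (R2) there is $\delta=\delta(\eps)>0$ such that $g\ge\delta n^{2-d}$ on $B_{(1-\eps)n}$. Let $h<\delta n^{-d}$. On this ball $g_h\ge g-h\tau>0$ by~\eqref{eq:gh}, and so $\mu[g_h]\ge h$. Therefore $Z_U(h)\ge h(\|\tau\|-C\eps n^{d+2})-qn^2$. Lemma~\ref{lem:energy}, with $h_-=qn^{-d}$ and $h_+=\delta n^{-d}$, gives
\[
N_p(B_n)\ge\tfrac12\big(\|\tau\|-C\eps n^{d+2}-|B_n|\big)\log(\delta/q)-Cn^{d+2}.\qedhere
\]
\end{proof}

\subsection{The whole range of $p$}

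\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_d=c_\Diamond$. Given $p_j\to0$ or $p_j\to1$, use Theorem~\ref{thm:limit} to choose $n_j\ge j\log(2/p_j)$ so large that $N_{p_j}(B_{n_j})\sim c_d(p_j)n_j^{d+2}$. Propositions~\ref{prop:small} and~\ref{prop:large} then give the two asymptotic formulas for $c_d$.

Any sequence of pairs $(n,p)$ with $n/\log(2/p)\to\infty$ has a subsequence along which $p$ converges in $[0,1]$. Along it $N_p(B_n)\sim c_d(p)n^{d+2}$, by Theorem~\ref{thm:limit} if the limit of $p$ lies in $(0,1)$, and by the two propositions otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
At least $n$ moves are always needed, and $n$ moves along an axis deliver mass $(2d)^{-n}$. Let $M(\lambda,n)$ be the least number of moves that put mass at least $e^{-\lambda n}$ on a single site $x$ with nonnegative coordinates and $\|x\|_1=n$. There are only polynomially many sites with $\|x\|_1=n$. So by reflection symmetry, for $0<\lambda'<\lambda$ and large $n$,
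\begin{equation}\label{eq:MN}
N_{e^{-\lambda n}}(B_n)\le M(\lambda,n)\le N_{e^{-\lambda'n}}(B_n)<\infty .
\end{equation}
Following one sequence by a translate of another gives
\[
M\Big(\frac{\lambda n+\lambda'n'}{n+n'},\,n+n'\Big)\le M(\lambda,n)+M(\lambda',n').
\]
By Fekete's lemma, $\beta_d(\lambda)=\lim M(\lambda,n)/n$ exists and is finite. It is nonincreasing and midpoint convex, hence convex and continuous. The claim now follows from~\eqref{eq:MN} and monotonicity in $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
By Theorem~\ref{thm:main}, there is $\delta>0$ such that the estimate holds whenever $\log(2/p)\le\delta n$. For smaller $p$ and large $n$, we have $n\le N_p(B_n)\le N_{2e^{-\delta n}}(B_n)\le Cn$.
\end{proof}

\section{The exact constant on the line}\label{sec:line}

In this section $\Omega=(-1,1)$ and $\cL w=w''/2$. We treat $t=\log(1/h)$ as time, and set
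\[
r=r(t)=\min\{e^t/2,1\}.
\]
We first describe the optimal strategies. We then reduce the lower bound to a control problem for two speeds, and solve that problem.

\subsection{The strategies}\label{sec:strategies}

For a disjoint union $D$ of intervals, let $\tau_D(x)=(x-x_1)(x_2-x)$ on each component $(x_1,x_2)$, and $\tau_D=0$ elsewhere. For a single interval of half-length $v$,
\[
\cL\tau_D=-\mathbf 1_D+v(\delta_{x_1}+\delta_{x_2}),\qquad\|\tau_D\|=\tfrac43v^3 .
\]
Given a family of \emph{active sets} $D_t$, define $w^t=\int_{-\infty}^te^{-t'}\tau_{D_{t'}}\,dt'$ and $U=w^\infty$. If every $w^t$ is $e^{-t}$-dense, then $Z_U(e^{-t})\le\|U-w^t\|$, and Fubini's theorem gives
\begin{equation}\label{eq:Jactive}
J(U)\le\frac12\int_\R\|\tau_{D_t}\|\,dt .
\end{equation}

The choice $D_t=(-r,r)$ gives the ordinary sandpile in $(-1,1)$, which we denote by $g_h$, where $h=e^{-t}$. For $h\ge\frac12$ it equals $h(r-|x|)_+^2$. The measure $\nu[g_h]$ has density $h$ on $(-r,r)$, and any remaining mass sits at $\pm1$.

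Now let $V_+,V_-\ge0$ with $0<S:=V_++V_-\le1$. Use $D_t=(-r,r)$ until time $\log(2S)$. Then cut $(-S,S)$ into a right interval of half-length $V_+$ and a left interval of half-length $V_-$. Each interval slides outward, at speed $V_\pm$, until its outer end reaches $\pm1$ at time $t_\pm=\log(2S)+(1-S)/V_\pm$. After that the outer end stays fixed and the half-length is $V_\pm e^{-(t-t_\pm)/2}$. An interval with $V_\pm=0$ is empty, and we omit its terms from all formulas.

A moving outer end lays down density $e^{-t}$. Active points lose density at rate $e^{-t}$, and inner ends only add mass. Hence active points have density $e^{-t}$, and points that are no longer active have density at least $e^{-t}$. So $w^t$ is $e^{-t}$-dense. The mass delivered to $\pm1$ is
\begin{equation}\label{eq:ppm}
p_\pm=\tfrac23V_\pm e^{-t_\pm}=\frac{V_\pm}{3S}\,e^{-(1-S)/V_\pm},
\end{equation}
and the right side of~\eqref{eq:Jactive} equals
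\begin{equation}\label{eq:cost}
\tfrac29S^3+\sum_\pm\Big(\tfrac23V_\pm^2(1-S)+\tfrac49V_\pm^3\Big)=\tfrac23\big(V_+^2+V_-^2\big).
\end{equation}
For $p\le\frac13$, the choices $(V_+,V_-)=(\frac1{1+s},0)$ and $V_+=V_-=\frac1{2+s}$ both deliver mass $p$. Their costs are the first two expressions in Theorem~\ref{thm:line}, and the first is the smaller one exactly when $s>\sqrt2$.

For $p\ge\frac13$, use $D_t=(-r,r)$ until time $T=\log\frac4{3(1-p)}\ge\log2$. Then cut at $0$ and let both halves shrink as above. This delivers mass $1-2e^{-T}+\frac23e^{-T}=p$ at cost $\frac29+\frac23(T-\log2)+\frac19$, which is the third expression. This proves the upper bound in Theorem~\ref{thm:line}.

\subsection{Reduction to two speeds}

\begin{lemma}\label{lem:speeds}
Let $U$ be admissible, and let $p_\pm=\nu[U](\{\pm1\})$, with $p_++p_->0$. There are $t_0\in[-\infty,\infty]$ and measurable functions $v_\pm\ge0$ on $\R$ with the following properties.
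\begin{enumerate}[(a)]
\item For almost every $t$, we have $v_+=v_-=r$ if $t<t_0$, and $v_++v_-\le r$ if $t>t_0$.
\item We have $J(U)\ge\int_\R\cK\,dt$, where $\cK=\frac23r^3$ for $t<t_0$ and $\cK=\frac23(v_+^3+v_-^3)$ for $t>t_0$.
\item For each sign with $p_\pm>0$, there is $t_\pm\in\R$ with $\int_{-\infty}^{t_\pm}v_\pm\,dt=1$ and $\int_{t_\pm}^\infty e^{-t}v_\pm\,dt=p_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dense functions on $\R$ are $2$-Lipschitz. A compactly supported continuous $w\ge0$ is $h$-dense exactly when $w+|x|$ is convex on $\R$ and $w+|x|-hx^2$ is locally convex on $\{w>0\}$. This class is closed under maxima and uniform limits, so there is a largest $h$-dense function $w_h\le U$. Moreover
\begin{equation}\label{eq:perron}
\nu[w_h]\le h\,dx\quad\text{on }\{w_h<U\}.
\end{equation}
Otherwise we could enlarge $w_h$, by replacing $w_h+|x|-hx^2$ on a short interval with the maximum of itself and its chord.

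Let $0\le h'<h$, $\eps=h-h'$, and $f=w_{h'}-w_h\ge0$. By~\eqref{eq:perron}, $\cL f\ge-\eps$ on $\{f>0\}$. Hence $f+\eps x^2$ is convex on $\R$, and $f\le\eps(1-x^2)$ on $[-1,1]$. In particular $Z_U$ is Lipschitz with $Z_U(0)=0$, and
\[
J(U)=\frac12\int_\R Z_U'(e^{-t})\,dt .
\]

By symmetry assume $p_+>0$. Then $U>0$ on $[0,1)$, by convexity. Since $g_H\le U$ for large $H$, the function $w_h$ is nonzero. So $\{w_h>0\}$ is an interval $(-R_-(h),R_+(h))$ containing $0$, of length at most $\min\{1/h,2\}=2r$. Let $\pi(h)=\nu[w_h](\{1\})=-\frac12w_h'(1-)$. Both $R_+$ and $\pi$ are nonincreasing in $h$.

Write $R=R_+(h)$ and define $v\ge0$ by
\[
\eps v=h'\big(R_+(h')-R\big)+\pi(h')-\pi(h).
\]
If $R<1$, then $\nu[w_h]$ has no atom at $R$, by~\eqref{eq:perron}. So in all cases $\nu[w_h]([R,1])=\pi(h)$, and
\[
-\tfrac12f'(R-)=\nu[w_{h'}]([R,1])-\nu[w_h]([R,1])\ge\eps v .
\]
The convexity of $f+\eps x^2$ now gives
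\begin{equation}\label{eq:parabola}
f(R-y)\ge\eps\,y(2v-y)\qquad\text{for all }y\ge0 .
\end{equation}
Since $f$ vanishes at $-R_-(h')$, it follows that $2v\le R+R_-(h')\le\min\{1/h',2\}$. So $R_+$ and $\pi$ are locally Lipschitz in $h>0$. For almost every $t$, as $h'\uparrow h=e^{-t}$,
\[
v\to v_+(t):=\frac{dR_+}{dt}+e^t\frac{d\pi}{dt}\le r(t).
\]
We have $R_+\to0$ as $t\to-\infty$, and $\pi=0$ as long as $R_+<1$. Also $\pi\to p_+$ as $t\to\infty$, because $0\le U-w_h\le h(1-x^2)$ on $[-1,1]$. Thus (c) holds for the plus sign, with $t_+$ the first time at which $R_+=1$. Integrating~\eqref{eq:parabola} over $0\le y\le2v$ gives $Z_U'\ge\frac43v_+^3$. If $p_-=0$, we are done, with $t_0=-\infty$ and $v_-=0$.

If $p_->0$, then $U>0$ on $(-1,1)$, and we define $v_-$ in the same way at the left end. Let $t_0$ be the infimum of the times at which $w_h=U$ somewhere in $(-1,1)$. For $t<t_0$, \eqref{eq:perron} holds on all of $(-1,1)$, and the maximum principle gives $w_h=g_h$. Hence $v_\pm=r$ and $Z_U'=\frac43r^3$.

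For $t>t_0$ there is $z\in(-R_-,R_+)$ with $w_h(z)=U(z)$, so that $f(z)=0$ for all $h'<h$. The positive parts of the parabola in~\eqref{eq:parabola} and of its counterpart at the left end must then lie on opposite sides of $z$. Therefore $2v_++2v_-\le R_++R_-\le2r$ and $Z_U'\ge\frac43(v_+^3+v_-^3)$.
\end{proof}

\subsection{The lower bound}

We need an elementary inequality, which shows that unequal nonzero speeds are of no use.

\begin{lemma}\label{lem:calc}
Let $V_\pm\ge0$ with $0<S=V_++V_-\le1$. Let $p=p_++p_-$ be given by~\eqref{eq:ppm}, and let $s=\log\frac1{3p}$. Then
\[
V_+^2+V_-^2\ge\min\big\{(1+s)^{-2},\,2(2+s)^{-2}\big\}.
\]
\end{lemma}

\begin{proof}
With $y=(V_+^2+V_-^2)^{-1/2}$, the claim is that $3p\le\max\{e^{1-y},e^{2-\sqrt2y}\}$. Since $3p\le1$, this is clear for $y\le\sqrt2$. Assume $V_+\ge V_-$ and let $\rho=V_-/V_+$. The cases $\rho=0$ and $\rho=1$ are immediate, so fix $\rho\in(0,1)$. Then
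\[
3p=P(y):=\frac{e^{-\zeta(y)}+\rho e^{-\zeta(y)/\rho}}{1+\rho},\qquad\zeta(y)=y\sqrt{1+\rho^2}-1-\rho .
\]
We have $P(\sqrt2)\le1$. The function $e^{\sqrt2y}P(y)$ is convex, and $e^yP(y)$ is decreasing. So it suffices to check the claim at $y_0=1+\sqrt2$, where it reads $P(y_0)\le e^{-\sqrt2}$.

Write $\rho=2x/(1-x^2)$ with $0<x<1/y_0$, so that $\sqrt{1+\rho^2}=1+x\rho$. Then $\zeta(y_0)=\sqrt2-\delta$ and $\zeta(y_0)/\rho=\sqrt2+E$, where
\[
\delta=\rho(1-y_0x)\in(0,1),\qquad E=\frac{(1-y_0x)(1-x)}{\sqrt2\,x}>0 .
\]
We must show that $e^\delta-1\le\rho(1-e^{-E})$. Since $e^\delta-1\le2\delta/(2-\delta)$ and $1-e^{-E}\ge E/(1+E)$, it is enough that $\rho/\delta-1/E\ge1+\rho/2$. Indeed,
\[
\frac\rho\delta-\frac1E=\frac1{1-x}\ge1+\frac x{1-x^2}=1+\frac\rho2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:line}]
Let $U$ be admissible with $J(U)<\infty$, and use the notation of Lemma~\ref{lem:speeds}. The claimed formula is increasing in $p$, so we may take $p=p_++p_-$. Note that $t_0<\infty$ by (b), and that $t_\pm\ge\log2$ because $v_\pm\le r$. H\"older's inequality gives, for every $T$ and every $v\ge0$,
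\begin{equation}\label{eq:holder}
\frac23\int_T^\infty v^3\,dt\ge\frac32\Big(e^T\int_T^\infty e^{-t}v\,dt\Big)^3 .
\end{equation}

\emph{Case 1: $t_0>\log2$.} Let $\xi=(1-p)e^{t_0}/2\ge1-p$. By (a) and (c),
\[
e^{t_0}\int_{t_0}^\infty e^{-t}(v_++v_-)\,dt=2(1-\xi).
\]
The left side lies in $[0,1]$, so $\frac12\le\xi\le1$. By (b), \eqref{eq:holder}, and convexity of the cube,
\begin{equation}\label{eq:xi}
J(U)\ge\frac29+\frac23\log\frac\xi{1-p}+3(1-\xi)^3 .
\end{equation}
The right side decreases on $[\frac12,\frac23]$ and increases on $[\frac23,1]$. Its value at $\xi=\frac23$ is the third expression in the theorem, which settles $p\ge\frac13$.

If $p<\frac13$, then $\xi\ge1-p>\frac23$. So $J(U)\ge\frac29+3p^3=\frac19(2+e^{-3s})$, and this is at least $\frac43(2+s)^{-2}$. For $s\ge\frac12$ the latter is below $\frac29$. For $s\le\frac12$ we use
\[
\tfrac13(2+e^{-3s})\ge1-s+\tfrac32s^2-\tfrac32s^3\ge1-s+\tfrac34s^2\ge(1+s/2)^{-2}.
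\]

\emph{Case 2: $t_0\le\log2$.} Here $p\le\int_{\log2}^\infty e^{-t}\,dt=\frac12$. We first choose $V_\pm\ge0$, with $V_\pm=0$ if $p_\pm=0$, so that
\begin{equation}\label{eq:choice}
p_\pm=\frac{V_\pm}{3\sigma}\,e^{-(1-\sigma)/V_\pm},\qquad\text{where }\sigma=\min\{S,1\},\quad S=V_++V_- .
\end{equation}
If $p>\frac13$, take $V_\pm=3p_\pm$. If $p\le\frac13$, then for $x\ge0$ let $\theta_\pm(x)$ solve $\theta e^{-x/\theta}=3p_\pm$. The sum $\theta_++\theta_-$ is continuous, equals $3p$ at $x=0$, and tends to infinity. Choose $x$ for which it equals $1$, and set $V_\pm=\theta_\pm/(1+x)$; then $S\le1$. By symmetry assume $V_+\ge V_-$.

Let $t_*=\log(2\sigma)\le\log2$, and define
\[
\Lambda(t)=\sum_\pm2V_\pm^2v_\pm(t)-\cK(t),\qquad H(r)=2(V_+^2+V_-^2)r-\tfrac23r^3,\qquad M=\tfrac43(V_+^3+V_-^3).
\]
We claim that
\begin{equation}\label{eq:pointwise}
\Lambda\le H(r)\ \text{ for }t<t_*,\qquad\Lambda\le M\ \text{ for }t_*<t<\log2 .
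\end{equation}
The function $H$ is concave on $[0,\infty)$, with $H(V_+)\ge M=H(S)$, and it decreases on $[S,\infty)$. So $H\ge M$ on $[V_+,S]$ and $H\le M$ on $[S,\infty)$. Before $t_0$ we have $\Lambda=H(r)$, which gives the claim at these times. After $t_0$ we have $\Lambda\le M$, because
\begin{equation}\label{eq:young}
2V^2v-\tfrac23v^3\le\tfrac43V^3\qquad\text{for all }v,V\ge0 .
\end{equation}
This leaves only the times $t>t_0$ with $r<V_+$. There $2V_+^2v_+-\frac23v_+^3\le2V_+^2r-\frac23r^3$ and $2V_-^2v_-\le2V_-^2r$, so again $\Lambda\le H(r)$. This proves~\eqref{eq:pointwise}.

To bound $\int\cK$, use~\eqref{eq:pointwise} up to time $\log2$. Then, for each sign, use~\eqref{eq:young} from $\log2$ to $t_\pm$, and~\eqref{eq:holder} after $t_\pm$. Since $\int_{-\infty}^{t_*}H(r)\,dt=2(V_+^2+V_-^2)\sigma-\frac29\sigma^3$, properties (b) and (c) give
\[
J(U)\ge\tfrac29\sigma^3+\sum_\pm\Big(2V_\pm^2(1-\sigma)-\tfrac43V_\pm^3(t_\pm-t_*)+\tfrac32\big(p_\pm e^{t_\pm}\big)^3\Big).
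\]
Each summand is convex in $t_\pm$ and is smallest when $p_\pm e^{t_\pm}=\frac23V_\pm$. By~\eqref{eq:choice}, this happens when $t_\pm-t_*=(1-\sigma)/V_\pm$. Hence
\[
J(U)\ge\tfrac29\sigma^3+\sum_\pm\Big(\tfrac23V_\pm^2(1-\sigma)+\tfrac49V_\pm^3\Big).
\]
If $p\le\frac13$, the right side equals $\frac23(V_+^2+V_-^2)$ by~\eqref{eq:cost}, and Lemma~\ref{lem:calc} finishes the proof. If $\frac13<p\le\frac12$, it is at least $\frac29+3p^3$. This is the right side of~\eqref{eq:xi} at $\xi=1-p\ge\frac12$, so it is at least the value at $\xi=\frac23$.
\end{proof}

\section{The greedy algorithm}\label{sec:greedy}

The upper bound below iterates the argument of~\cite[Section~4]{fpr}. The lower bound rests on an observation about last topplings that Le Borgne and Rossin~\cite{lbr} made for the abelian sandpile, together with averaging as in~\cite[Section~4]{lp}.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
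Suppose that $B_n$ currently holds mass $q$, so that $\langle\mu,\tau_{B_n}\rangle\le qn^2$. As long as $B_n$ holds at least $q/2$, each greedy move topples at least $q/(2|B_n|)$, and lowers $\langle\mu,\tau_{B_n}\rangle$ by the amount toppled. So the mass in $B_n$ is halved within $2n^2|B_n|$ moves. This gives the upper bound.

For $p\ge\frac12$ the lower bound follows from Corollary~\ref{cor:order}. It remains to show that the algorithm makes at least $cn^{d+2}$ moves before any mass leaves $B_n$. Stop it right after the first move that sends mass outside. Let $u$ be the odometer at this time, let $\mu=\mu[u]$, and let $\theta$ be the smallest amount toppled so far.

Let $e_1$ be the first coordinate vector. If $x$ or $x+e_1$ has been toppled, then the last move at either site left at least $\theta/(2d)$ at the other one. So $\mu(x)+\mu(x+e_1)\ge\theta/(2d)$. The function
\[
w(x)=\frac{u(x)+u(x+e_1)+2d\,\delta_o(x)}{2d+2}
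\]
satisfies $(2d+2)\,\mu[w](x)\ge\mu(x)+\mu(x+e_1)$ for every $x$. Hence it is $h$-dense with $h=\theta/(4d(d+1))$, and $w\le\phi_h$. But $w$ is positive at a site with $\|x\|_1=n-1$. By Theorem~\ref{thm:lp}, $\theta\le Cn^{-d}$.

Just before the move that toppled $\theta$, all the mass was in $B_n$, so no site held more than $Cn^{-d}$. At that moment at least half of the mass was outside $B_{cn}$. The number of moves already made was therefore at least $N_{1/2}(B_{cn})\ge c'n^{d+2}$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item \textbf{Explicit constants in higher dimensions.} Theorem~\ref{thm:line} gives $\kappa_1=2/3$. What is $\kappa_2$? For the Euclidean ball in dimension $d\ge2$, for which $p$ is the infimum in~\eqref{eq:cOmega} unchanged if $U$ is required to be radial?

\item \textbf{The second-order term.} For fixed $p$, how large is $N_p(B_n)-c_d(p)n^{d+2}$?

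\item \textbf{The constant of the greedy algorithm.} For fixed $p$, does the number of greedy moves, divided by $n^{d+2}$, converge? If so, how does the limit compare with $c_d(p)$?

\item \textbf{Other graphs.} The proofs in Section~\ref{sec:discrete} apply to every infinite, connected, regular bipartite graph. Is the factor $1/2$ in Lemma~\ref{lem:sweep} still asymptotically attainable on the triangular lattice?
\end{itemize}

\end{document}
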